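\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\def\R{\mathbb R}\def\C{\mathbb C}\def\dif{\partial}
\def\ve{\varepsilon}\def\de{\delta}\def\La{\Lambda}\def\la{\lambda}
\def\bro{\bar\rho}\def\Tr{{\rm Tr}^+F_p}
\def\sieq{\overset{\Sigma'}{=}}
\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cP{\mathcal P}\def\cE{\mathcal E}
\def\sD{\mathsf D}\def\aw{{\rm aw}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{Well-posedness across a spectral transition of the Hamilton map: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-effectively hyperbolic second order operators with analytic coefficients whose principal symbol vanishes to order two on a manifold $\Sigma$ of any codimension. The conormal bundle of $\Sigma$ has symplectic rank two, so the positive trace of the Hamilton map vanishes where its spectral type changes. Nothing is assumed about the set where this happens. We prove that some choice of lower order terms makes the Cauchy problem $C^\infty$ well posed if and only if, on every short arc of a natural flow on $\Sigma$, the integral of a cubic invariant of the symbol is bounded by a constant times the maximum of the positive trace. In particular, at a transition a tangent bicharacteristic is neither necessary nor sufficient for ill-posedness.
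\end{abstract}

\noindent Key words and phrases: Cauchy problem, non-effectively hyperbolic operator, spectral transition, tangent bicharacteristic, weighted energy estimate.

\noindent AMS 2020 classification: Primary 35L15; Secondary 35B30, 35S05.

\section{Introduction}

Ivrii and Petkov \cite{IP} and H\"ormander \cite{Ho} showed that the Cauchy problem at a double characteristic is governed in the first place by the Hamilton map and the subprincipal symbol. This paper determines what else is needed when the Jordan structure of the Hamilton map changes along the double manifold.

Let
\begin{equation}\label{eq:P}
P=-D_0^2+A_1(x,D')D_0+A_2(x,D'),\qquad x=(x_0,x')\in\R^{1+n},
\end{equation}
be a second order differential operator with real analytic coefficients near the origin. We suppose that its principal symbol $p$ is hyperbolic with respect to $dx_0$. An analytic change of coordinates preserving $x_0$ gives $p=-\xi_0^2+a(x,\xi')$ with $a\geq0$. We assume that the set $\Sigma$ of double characteristics is a manifold, of codimension $d+1$, on which $p$ vanishes exactly to second order. Thus, locally,
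\begin{equation}\label{eq:H1}
p=-\varphi_0^2+\sum_{j=1}^d\varphi_j^2,\qquad \varphi_0=\xi_0,
\end{equation}
with analytic $\varphi_j$ whose differentials are independent. With $F_p=\frac12dH_p$ the Hamilton map, we also assume that
\begin{equation}\label{eq:H2}
{\rm Spec}\,F_p\subset i\R,\qquad {\rm rank}\,(\{\varphi_i,\varphi_j\})_{0\le i,j\le d}=2\qquad\text{on }\Sigma .
\end{equation}
A point of $\Sigma$ is of type 1 if ${\rm Ker}F_p^2\cap{\rm Im}F_p^2=\{0\}$, and of type 2 otherwise. At a point of type 2 the number of non-zero eigenvalues is the above rank minus two \cite[Section 2]{BN}. So rank two is exactly the case in which the positive trace $\Tr$ vanishes at the transition. It includes every non-involutive $\Sigma$ of codimension three.

We call the Cauchy problem \emph{well posed} if there are a neighborhood $\mathcal U$ of the origin and $T>0$ with the following property. For $|s|<T$ and $f\in C_0^\infty(\mathcal U)$ vanishing in $x_0<s$, there is a unique $u\in C^\infty(\mathcal U)$ vanishing in $x_0<s$ such that $Pu=f$. By \cite{IP,Ho}, well-posedness implies that near $x=0$
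\begin{equation}\label{eq:IPH}
\Im P_{sub}=0,\qquad |P_{sub}|\le \Tr\qquad\text{on }\Sigma .
\end{equation}

For constant type, sufficient conditions go back to \cite{Iv,Ho}; a full account is in \cite{Nb}. In type 2 they require that no bicharacteristic be tangent to $\Sigma$, which amounts to the vanishing of a cubic invariant \cite{BB1}. A model with a tangent bicharacteristic was shown to be ill posed in \cite{BN5}. The Gevrey theory for constant type has recently been completed in any codimension \cite{N26}.

Transitions were studied in \cite{BB2,BPP,N13,N14,N18}, under assumptions on the transition set and on the Hamilton flow or the factorization of $p$. Bernardi and Nishitani \cite{BN} obtained a normal form in any codimension. They also gave conditions for the existence of a tangent bicharacteristic and for an elementary factorization, in preparation for energy estimates. In \cite{BN2} they exhibited ill-posed operators with a transition and a tangent bicharacteristic. To our knowledge no necessary and sufficient condition has been published for this problem.

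Our condition involves a vector field and a function on $\Sigma$. Among the $\alpha\in\R^d$ for which $H_{\xi_0}-\sum\alpha_jH_{\varphi_j}$ is tangent to $\Sigma$, take the shortest, and call the resulting vector field $H$. It does not depend on the choice of the $\varphi_j$, and $Hx_0=1$. Put
\[
\kappa=H_S^3p\,\big|_\Sigma,\qquad S=H_p^2x_0 .
\]
The condition is that every $\bro\in\Sigma$ over $x=0$ has a neighborhood in which, for some $C$,
\begin{equation}\label{eq:K}
\int_\gamma|\kappa|\,dx_0\le C\max_\gamma\,\Tr\qquad\text{for all arcs $\gamma$ of integral curves of $H$.}
\end{equation}
It is automatic near points of type 1. Our main result is the following.

\begin{thm}\label{thm:suf}
Assume \eqref{eq:H1}, \eqref{eq:H2} and \eqref{eq:K}. Suppose that, for some $\epsilon_0>0$,
\begin{equation}\label{eq:sub}
\Im P_{sub}=0,\qquad |P_{sub}|\le(1-\epsilon_0)\Tr\qquad\text{on $\Sigma$ near $x=0$.}
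\end{equation}
Then the Cauchy problem for $P$ is well posed.
\end{thm}

The condition \eqref{eq:K} cannot be weakened.

\begin{thm}\label{thm:nec}
Assume \eqref{eq:H1} and \eqref{eq:H2}. If the Cauchy problem for $P$ is well posed, then \eqref{eq:K} holds.
\end{thm}

\begin{cor}
A symbol $p$ satisfying \eqref{eq:H1} and \eqref{eq:H2} is the principal symbol of an operator \eqref{eq:P} with a well posed Cauchy problem if and only if \eqref{eq:K} holds. In that case all lower order terms satisfying \eqref{eq:sub} will do, in particular those with $P_{sub}=0$ on $\Sigma$.
\end{cor}

\begin{cor}\label{cor:gen}
Assume \eqref{eq:H1}, \eqref{eq:H2} and \eqref{eq:sub}. If $H^2\big((\Tr)^2\big)\ne0$ at every point of type 2 over $x=0$, the Cauchy problem is well posed, whether or not there are tangent bicharacteristics.
\end{cor}

Indeed, in this case $\max_\gamma\Tr$ is at least a constant times the length of $\gamma$. So for rank two, and under \eqref{eq:sub}, the tangent bicharacteristics found in \cite[Proposition 4.1]{BN} when the quantity $\nu$ defined there is positive do no harm. We do not treat higher rank, effectively hyperbolic points, or lower order terms that satisfy \eqref{eq:IPH} but not \eqref{eq:sub}.

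We outline the proof of Theorem \ref{thm:suf}. A factorization like those of \cite{Iv,BN} gives an energy whose growth rate $q$ is singular at the transition. By \eqref{eq:K} and analyticity, the integral of $q$ along each curve of $H$ is logarithmic in the frequency, as for the ordinary differential equations of \cite{CJS}. But energy does not stay on these curves. It can leave them at unit speed, and the transition set may be singular and tangent to $H$. The main point is that such motion forces one particular coordinate to decrease. This keeps the integral of $q$ logarithmic along all curves that the energy can follow. The supremum of these integrals then serves as a weight, in the role played by time functions in \cite{KW}.

Section \ref{sec:nf} refines the normal form of \cite{BN}. Section \ref{sec:w} constructs the weight, and Section \ref{sec:en} proves the energy estimate. Theorems \ref{thm:suf} and \ref{thm:nec} are proved in Sections \ref{sec:wp} and \ref{sec:ill}. Section \ref{sec:ex} gives examples.

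\section{Normal form}\label{sec:nf}

\subsection{Some notations}

We write $t=x_0$, $\Sigma'=\{a=0\}$ and $\{f,g\}=H_fg$. The notation $f\sieq g$ means that $f=g$ on $\Sigma'$.

If the block $(\{\varphi_i,\varphi_j\})_{1\le i,j\le d}$ vanished at a point, $F_p$ would have the non-zero real eigenvalues $\pm(\sum\{\xi_0,\varphi_j\}^2)^{1/2}$ there. Hence this block has rank two, and its range contains the vector $(\{\xi_0,\varphi_j\})_j$. After an analytic orthogonal transformation of $\varphi_1,\dots,\varphi_d$ we have
\[
\{\varphi_i,\varphi_j\}\sieq0\quad(0\le i\le d,\ j\ge3),\qquad \alpha=(\alpha_1,\alpha_2,0,\dots,0).
\]
The action of $F_p$ on $H_{\varphi_0},H_{\varphi_1},H_{\varphi_2}$ gives $|\alpha|\le1$ and
\begin{equation}\label{eq:tr}
\Tr=|\{\varphi_1,\varphi_2\}|\sqrt{1-|\alpha|^2}.
\end{equation}

In symplectic coordinates $Z=(y,\eta)\in\R^{2n}$ we put
\begin{gather*}
\eta'=(\eta_1,\dots,\eta_{d-1}),\qquad \eta''=(\eta_2,\dots,\eta_{d-1}),\\
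X=(y_2,\dots,y_n,\eta_d,\dots,\eta_n),\qquad Y=(y_1,X).
\end{gather*}
When $\Sigma'=\{y_1=0,\eta'=0\}$, let $\cJ$ be the ideal of functions of $(t,Z)$ vanishing on $\Sigma'$, and let $\cI=\{b\in\cJ:\dif_{y_1}b\sieq0\}$. Thus $\cI$ is generated by $y_1^2$ and $\eta'$.

\subsection{A normal form}

\begin{lem}\label{lem:nf}
Let $\bro\in\Sigma$ lie over $x=0$, with $\Tr(\bro)=0$. There are analytic symplectic coordinates $(t,y,\tau,\eta)$ centered at $\bro$, with $\tau=\xi_0-\psi(x,\xi')$ and $Z$ independent of $\xi_0$, in which $\Sigma'=\{y_1=0,\eta'=0\}$, $H=\dif_t$ and
\begin{equation}\label{eq:nf}
p=-(\ell+2\phi_1)\ell+(\theta+y_1^2)\phi_1^2+\sum_{j=2}^d\phi_j^2,\qquad \ell=\tau+g .
\end{equation}
Here $\phi_1,\dots,\phi_d$ generate $\cJ$, and
\begin{equation}\label{eq:nf2}
\begin{gathered}
\phi_1-ey_1\in\cI,\qquad \phi_2=\eta_1,\qquad g-\tfrac12ky_1^2\in\cI\cJ,\\
\phi_j\in\cI\ \text{ and }\ \dif_{\eta_1}\phi_j\sieq0\quad(j\ge3).
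\end{gathered}
\end{equation}
The functions $e>0$, $\theta\ge0$ and $k$ depend only on $(t,X)$, and on $\Sigma$
\begin{equation}\label{eq:inv}
\Tr=e\sqrt\theta,\qquad \kappa=384e^4k+O(\theta).
\end{equation}
\end{lem}

\begin{proof}
Since $|\alpha(\bro)|=1$, we can rotate $(\varphi_1,\varphi_2)$ so that $\alpha_2=0$. Put $\phi_1=\alpha_1\varphi_1$ and $\phi_j=\varphi_j$ for $j\ge2$. As in \cite[Proposition 2.1]{BN},
\[
a=(1+\theta_1)\phi_1^2+\sum_{j\ge2}\phi_j^2,\qquad \{\xi_0-\phi_1,\phi_j\}\sieq0,\qquad \theta_1=|\alpha|^{-2}-1 .
\]
Choose the sign of $\phi_2$ so that $\{\phi_2,\phi_1\}>0$. Solve $\{\phi_2,g_0\}=\{\phi_2,\xi_0-\phi_1\}$ with $g_0=0$ on $\phi_1=0$. Then $g_0$ vanishes to second order on $\Sigma'$. With $\psi=\phi_1+g_0$, the flow of $\tau=\xi_0-\psi$ preserves $\Sigma'$ and $\phi_2$, and $H_\tau=H$ on $\Sigma$.

At $t=0$ take $\eta_1=\phi_2$, and define $y_1$ by $\{\eta_1,y_1\}=1$ and $y_1=0$ on $\phi_1=0$. In the symplectic manifold $y_1=\eta_1=0$ the submanifold $\Sigma'$ is involutive. So the coordinates can be completed with $\Sigma'=\{y_1=0,\eta'=0\}$. We transport them by the flow of $\tau$.

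Let $\theta(t,X)$ be the restriction of $\theta_1$ to $\Sigma'$. Multiply $\phi_1$ by $\{(1+\theta_1)/(1+\theta+y_1^2)\}^{1/2}$, which changes it by an element of $\cJ^2$. Then $\ell=\xi_0-\phi_1=\tau+g$ with $g\in\cJ^2$, and \eqref{eq:nf} holds. The bracket relations give \eqref{eq:nf2}, and \eqref{eq:tr} gives $\Tr=e\sqrt\theta$.

Finally, $S=2\{\ell+\phi_1,a\}\in-4e\eta_1+\cJ^2$. On an integral curve of $H_S$ issued from $\Sigma$, with parameter $s$, we therefore have
\[
y_1=-4es+O(s^2),\qquad |\eta'|+|X-X(0)|=O(s^2),\qquad \tau=O(s^3).
\]
Hence $p=64e^4ks^3+\theta\phi_1^2+O(s^4)$, with $e,k,\theta$ evaluated at $s=0$. This gives the formula for $\kappa$.
\end{proof}

By \eqref{eq:inv}, condition \eqref{eq:K} near $\bro$ is equivalent to
\begin{equation}\label{eq:K2}
\int_I|k(t,X)|\,dt\le C\max_{t\in I}\sqrt{\theta(t,X)}\qquad\text{for all $X$ and all intervals $I$ near $0$.}
\end{equation}

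\subsection{The model operator}\label{ss:model}

We use the semiclassical Weyl quantization with parameter $h$, and denote a symbol and its operator by the same letter. Thus $\tau$ stands for $hD_t$. Let $S^0$ be the class of functions of $(t,Z)$ that are bounded with all derivatives, uniformly in $h$.

Cut off $\psi$ to have compact support, and let $V(t)$ solve $hD_tV=\psi V$. For $V(0)$ take a unitary operator quantizing the coordinate change at $t=0$, namely an affine metaplectic operator times the propagator of a real compactly supported Hamiltonian. Egorov's theorem holds for $V(t)$ with error $O(h^2)$ \cite[Chapter 11]{Zw}. So, microlocally near $Z=0$ and for small $t$, the operator $V^*h^2PV$ equals an operator $\cP$ whose symbol lies in
\[
p+hP_{sub}+h^2(S^0\tau+S^0).
\]

To define $\cP$ globally, fix a smooth odd function $\sigma$ with small supremum, such that $0\le\sigma'\le1$ and $\sigma(s)=s$ near $0$. We compose all symbols with the map $Z\mapsto\hat Z=(\sigma(y_1),\dots,\sigma(\eta_n))$. From now on $\cI$ and $\cJ$ denote the corresponding ideals of $S^0$. The ideal $\cJ$ is generated by $\phi_1,\dots,\phi_d$, and $\cI$ by $\hat y_1\phi_1,\phi_2,\dots,\phi_d$. The relations \eqref{eq:nf} and \eqref{eq:nf2} hold with $\hat y_1,\hat\eta_1$ in place of $y_1,\eta_1$.

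Under \eqref{eq:sub} we define $\beta(t,X)=P_{sub}|_\Sigma/e$ and $\vartheta=\theta-\beta^2$. Then $\epsilon_0\theta\le\vartheta\le\theta$.

\section{Weight lemma}\label{sec:w}

\subsection{Analytic families}

\begin{lem}\label{lem:an}
Let $F(t,X)$ be analytic near the origin. There is $n_0$ such that the functions $f=F(\cdot,X)+c$, with $X$ near $0$ and $c\in\C$, have the following properties.

{\rm(i)} Take a sequence of such $f\not\equiv0$ and of intervals $I=[t_0,t_0+r]$ with $t_0,r\to0$. Then a subsequence of $f(t_0+rz)/\max_I|f|$ converges, locally uniformly in $\C$, to a non-zero polynomial of degree less than $n_0$.

{\rm(ii)} For all intervals $I$ near $0$, with $3I$ the concentric triple,
\[
\max_{3I}|f|+|I|^j\max_I|f^{(j)}|\le C_j\max_I|f|,\qquad |I|\max_I|f|\le C\int_I|f| .
\]
\end{lem}

\begin{proof}
The ring of convergent power series is Noetherian. Hence $\dif_t^{n_0}F=\sum_{1\le j<n_0}c_j\dif_t^jF$ for some $n_0$, with $c_j$ holomorphic and bounded near the origin. Every $f$ solves this equation, so $f(t_0+rz)$ solves one whose lower order coefficients are $O(r)$. Normalizing its Cauchy data at $z=0$ gives (i). Then (ii) follows by contradiction and Cauchy's inequalities.
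\end{proof}

We take the supremum of $\sigma$ so small that the lemma applies, on a neighborhood of the range of $\hat X$, to $\theta,k,\beta,\vartheta$ and $\nabla_X\vartheta$. Since $\theta$ and $\vartheta$ are non-negative, Glaeser's inequality shows that their square roots are Lipschitz.

Let $\de$ be a small parameter and $M$ a large one. Put
\[
r_0=\de^4,\qquad \la=\log(1/h),\qquad \ve^3=hM^2\la^2,\qquad \Delta=(h/\ve)^{1/2}=\ve/(M\la),
\]
and define
\begin{gather*}
\Theta(t,Z)=\theta+\de^{-2}\hat y_1^2+|\hat\eta'|+\ve^2,\\
\omega(t,Z)=\inf_{0<r\le r_0}\frac1r\max_{|s-t|\le r}\sqrt{\Theta(s,Z)},\qquad q=\omega/\sqrt\Theta .
\end{gather*}
Clearly
\begin{equation}\label{eq:om}
\sqrt\Theta/r_0\le\omega\le\sqrt\Theta/r_0+C .
\end{equation}
In Sections \ref{sec:w} and \ref{sec:en}, the constants $C$ and those implicit in $\lesssim$ and $O(\cdot)$ do not depend on $\de$ or $M$, nor on the parameters $N,K$ introduced below. We always take $h$ small after all parameters have been fixed.

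\begin{lem}\label{lem:rate}
Under \eqref{eq:K} and \eqref{eq:sub},
\[
|k|+|\beta|+|\dif_t\beta|+|\nabla_X\dif_t\vartheta|\lesssim\omega,\qquad |\dif_t\vartheta|\lesssim\omega\sqrt\Theta .
\]
\end{lem}

\begin{proof}
Let $I=[t-r,t+r]$ and $m=\max_I\sqrt\theta$. By \eqref{eq:K2} and Lemma \ref{lem:an}, $|k|\lesssim m/r$. Since $|\beta|+|\nabla_X\vartheta|\lesssim m$ on $I$, the same lemma bounds their time derivatives by $Cm/r$. Also $|\dif_t^2\vartheta|\lesssim m^2/r^2$ on $I$, so
\[
0\le\vartheta(t)+s\,\dif_t\vartheta(t)+Cm^2s^2/r^2\qquad(|s|\le r).
\]
Taking $|s|=r\sqrt{\vartheta(t)}/m$ gives $|\dif_t\vartheta|\lesssim\sqrt\vartheta\,m/r$. Now take the infimum over $r$.
\end{proof}

\subsection{Counting along admissible curves}

Given $c_0>0$, call a piecewise $C^1$ curve $Z(t)$, defined on a subinterval of $[-r_0/2,r_0/2]$, \emph{admissible} if
\begin{equation}\label{eq:adm}
|\dot Y|^2+|\dot\eta''|^2/\Theta<\de^{-2}\big(c_0\,\omega\sqrt\Theta-\dot\eta_1\big).
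\end{equation}
Such a curve may move arbitrarily fast, but only while $\eta_1$ decreases.

\begin{lem}\label{lem:count}
There is $c_0>0$ such that, for $\de\le c_0$, every admissible curve satisfies
\[
|\{t:q(t,Z(t))>A\}|\le C/A\qquad(A>0).
\]
Consequently $\int q(t,Z(t))\,dt\le C\la$.
\end{lem}

\begin{proof}
The last assertion follows from the first, because $q\le1/h$ by \eqref{eq:om}.

Suppose the first is false. Then there is a sequence of admissible curves and of numbers $A$ such that $c_0\to0$, $\de\to0$ and $A\,|\{q>A\}|\to\infty$. All limits below are taken along this sequence, and we pass to subsequences freely. With $n_0$ given by Lemma \ref{lem:an} for $\theta$, choose points $t_1<\dots<t_{n_0}$ in $\{q>A\}$ such that $A(t_{i+1}-t_i)\to\infty$. Since $Ar_0\to\infty$, \eqref{eq:om} shows that $\Theta\to0$ at these points. So $\hat\eta_1=\eta_1$ there. Put
\[
f_i(z)=\Theta(z,Z(t_i)).
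\]
These functions belong to the family of Lemma \ref{lem:an}.

\emph{Step 1.} Let $I=[t_i,t_j]$ with $i<j$, and let $m^2=\max_{s,t\in I}\Theta(s,Z(t))$. We claim that
\begin{equation}\label{eq:freeze}
\max_{s,t,t'\in I}|\Theta(s,Z(t))-\Theta(s,Z(t'))|=o(m^2).
\end{equation}
By Lemma \ref{lem:an}(ii), $\omega\lesssim m/|I|$ along the curve over $I$. At the end points $\sqrt\Theta=\omega/q\lesssim m/(A|I|)=o(m)$, and hence $\eta_1=o(m^2)$ there. On $I$ we have $\dot\eta_1\lesssim c_0m^2/|I|$. Integrating from each end point, we find that $\eta_1=o(m^2)$ on all of $I$. Moreover
\[
\int_I(c_0\,\omega\sqrt\Theta-\dot\eta_1)\,dt=o(m^2).
\]
Since $|I|\le\de^4$, \eqref{eq:adm} and the Cauchy--Schwarz inequality give
\[
\de^{-1}\int_I|\dot Y|\,dt=o(m),\qquad \int_I|\dot\eta''|\,dt=o(m^2).
\]
As $\sqrt\theta$ and $\sigma$ are Lipschitz, \eqref{eq:freeze} follows.

Let $G$ be a set of at least two consecutive indices, and let $I_G$ be the convex hull of the $t_i$, $i\in G$. Rescale $I_G$ to $[0,1]$. By \eqref{eq:freeze} and Lemma \ref{lem:an}(i), the normalized functions $f_i$, $i\in G$, all converge to one non-zero polynomial $F_G$, of degree less than $n_0$.

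\emph{Step 2.} We prove the following statement by induction on $|G|\ge1$.
\begin{quote}
If $\rho\to0$, $A\rho\to\infty$ and $|I_G|=o(\rho)$, then each $f_i$, $i\in G$, eventually has at least $|G|$ zeros in the disc $|z-t_i|<\rho$.
\end{quote}
It suffices to prove this along a subsequence of any given subsequence.

Let $G=\{i\}$ and $r=\min(\rho,r_0)$. The inequality $q>A$ at $t_i$ gives
\[
f_i(t_i)\le(Ar)^{-2}\max_{|s-t_i|\le r}f_i(s).
\]
So the limit polynomial of the normalized $f_i(t_i+rz)$ vanishes at $0$, and Hurwitz's theorem applies.

Let $|G|\ge2$. After rescaling $I_G$, the points $t_i$ converge. Grouping them by their limits splits $G$ into at least two sets $G'$. Apply the induction hypothesis to each $G'$ with $\rho=\epsilon|I_G|$, where $\epsilon\to0$ slowly. By Hurwitz's theorem, $F_G$ vanishes to order at least $|G'|$ at the limit point of $G'$. Thus $F_G$ has at least $|G|$ zeros in $[0,1]$. Hurwitz's theorem again gives the statement for $G$.

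For $G=\{1,\dots,n_0\}$ this argument produces $n_0$ zeros of $F_G$, which contradicts $\deg F_G<n_0$.
\end{proof}

\subsection{Construction of the weight}

We fix $c_0$ and write $\sD=(\Delta\dif_y,\ve\Delta\dif_\eta)$. Note that $\Delta\cdot\ve\Delta=h$.

\begin{prop}\label{pro:w}
Let $\de$ be small, $N\ge1$, $M\ge M(\de,N)$ and $K\ge NM$. Let $\psi_0(Z)\in S^0$ be real, with $|\nabla\psi_0|\le c_1$, where $c_1=c_1(\de)>0$ is small. Then on $\{|t|\le r_0/4\}\times\R^{2n}$ there are smooth functions
\[
\La=\La_0+K\la(t+\psi_0),\qquad \mu=\dif_t\La,\qquad \nu,
\]
such that $0\le\La_0\le CN\la$, $1\le\mu,\nu\le1/h$, and
\begin{gather}
\mu\ge N(q+M\la),\qquad \omega\sqrt\Theta\,\nu\le C\mu,\label{eq:w1}\\
|\sD^\alpha\sD\La|\le C_\alpha,\qquad|\sD^\alpha\mu|\le C_\alpha\mu,\qquad|\sD^\alpha\nu|\le C_\alpha\nu,\label{eq:w2}\\
|\sD^\alpha\dif_Y\La|+\sqrt\Theta\,|\sD^\alpha\dif_{\eta''}\La|+|\sD^\alpha(\dif_{\eta_1}\La+\nu)|\le C_\alpha\,\de\sqrt{\mu\nu}.\label{eq:w3}
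\end{gather}
\end{prop}

\begin{proof}
Let $\La^*(t,Z)$ be the supremum of $\int q\,dt$ over all admissible curves on $[-r_0/2,t]$ that end at $Z$. Constant curves are admissible and \eqref{eq:adm} is an open condition. So $\La^*$ is well defined and lower semicontinuous. By Lemma \ref{lem:count}, $0\le\La^*\le C\la$.

Consider a box with sides $c_2\de\ve$ in $(t,Y)$ and $c_2\ve^2$ in $\eta'$. If $c_2$ is small, $\Theta$, $\omega$ and $q$ vary in it by a factor at most $2$. Suppose that a constant vector $v$ satisfies
\begin{equation}\label{eq:v}
|v_Y|^2+2|v_{\eta''}|^2/\Theta<\de^{-2}\big(c_0\,\omega\sqrt\Theta/4-v_{\eta_1}\big)
\end{equation}
at the center. Then segments with velocity $v$ in the box are admissible. Hence $(\dif_t+v\cdot\dif_Z)\La^*\ge q/2$ in the box, in the sense of distributions, where $q$ is evaluated at the center.

Let $\La_1$ be the convolution of $8N\La^*$ with a smooth probability density supported in the box centered at $0$. Put $\mu_1=\dif_t\La_1$ and $\nu_1=-\dif_{\eta_1}\La_1$. At every point,
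\[
\mu_1+v\cdot\dif_Z\La_1\ge4Nq\qquad\text{for all $v$ satisfying \eqref{eq:v}.}
\]
Letting $v_{\eta_1}\to-\infty$ gives $\nu_1\ge0$. Taking $v_{\eta_1}=c_0\omega\sqrt\Theta/8$, with the other components zero, gives
\begin{equation}\label{eq:L1}
\mu_1\ge4Nq+c_0\,\omega\sqrt\Theta\,\nu_1/8 .
\end{equation}
Taking $v_{\eta_1}=-A$ and optimizing, first in $v_Y,v_{\eta''}$ and then in $A>0$, gives
\begin{equation}\label{eq:L2}
|\dif_Y\La_1|+\sqrt\Theta\,|\dif_{\eta''}\La_1|\le C\de\sqrt{\mu_1\nu_1}.
\end{equation}
The bound on $\La^*$ gives $|\nabla_{t,Z}\La_1|=o(1/h)$. It also gives $|\sD\La_1|\le CN/(\de M)$, which is at most $1$ for large $M$.

Let $\La_0$ be the convolution of $\La_1$, in $Z$, with the probability density proportional to
\[
\exp\big(-(1+|y|^2/\Delta^2+|\eta|^2/(\ve\Delta)^2)^{1/2}\big).
\]
Every $\sD$-derivative of this density is bounded by a constant times the density. Its mass outside the set $|y|\le10\la\Delta$, $|\eta|\le10\la\ve\Delta$ is $O(h^9)$. For large $M$ this set lies in the box above, because $\la\Delta=\ve/M$.

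Put $\nu=-\dif_{\eta_1}\La_0+c_1K\la$. Convolving \eqref{eq:L1} and \eqref{eq:L2}, and using the Cauchy--Schwarz inequality for the latter, we obtain \eqref{eq:w1}--\eqref{eq:w3} for the terms coming from $\La_0$. The tails contribute $O(h^7)$, which is negligible.

For the remaining terms, note that $\mu\ge K\la$ and $\sqrt{\mu\nu}\ge\sqrt{c_1}K\la$. It is enough to choose $c_1$ so that $c_1\omega\sqrt\Theta\le1$ and $\sqrt{c_1}\,(1+\sqrt\Theta)\le\de$ everywhere. Each further derivative of $\psi_0$ carries a factor $\Delta$.
\end{proof}

From \eqref{eq:om} and \eqref{eq:w1} we get $\Theta\nu\lesssim\de^4\mu$. Therefore
\begin{equation}\label{eq:w4}
\sqrt\Theta\,\nu\lesssim\de^2\sqrt{\mu\nu},\qquad \sqrt\Theta\sqrt{\mu\nu}\lesssim\de^2\mu .
\end{equation}

\section{Energy estimates}\label{sec:en}

\subsection{Calculus}

The function $\exp(-\La)$ varies on the scale of the uncertainty principle. We therefore quantize it by the anti-Wick rule (see \cite{Le}), which preserves positivity exactly. It will only be composed with symbols in $S^0$.

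Let $\Gamma$ be the probability density proportional to $\exp(-|y|^2/\Delta^2-|\eta|^2/(\ve\Delta)^2)$. Let $\mathcal T:L^2(\R^n)\to L^2(\R^{2n})$ be the isometric wave packet transform for which $m^\aw=\mathcal T^*m\mathcal T$ has Weyl symbol $\Gamma*m$. For $m\ge0$ put
\[
\|u\|_m^2=(m^\aw u,u)=\int m\,|\mathcal Tu|^2\,dZ .
\]

\begin{lem}\label{lem:calc}
Let $b\in S^0$, and suppose that $|\sD^\alpha m|\le C_\alpha h^{-N'}$ for some $N'$ and all $\alpha$. Modulo operators of norm $O(h^\infty)$, the products $b\,m^\aw$ and $m^\aw b$ have anti-Wick symbols of the form
\[
bm+\sum_{\alpha\ne0,\ |\gamma|\le|\alpha|}c_{\alpha\gamma}\,\sD^\alpha b\,\sD^\gamma m .
\]
The commutator $\frac ih[b,m^\aw]$ has an anti-Wick symbol of the form
\[
\{b,m\}+\sum_j\sum_{\alpha\ne0,\ |\gamma|\le|\alpha|}\big(c_{j\alpha\gamma}\,\sD^\alpha\dif_{\eta_j}b\,\sD^\gamma\dif_{y_j}m+c'_{j\alpha\gamma}\,\sD^\alpha\dif_{y_j}b\,\sD^\gamma\dif_{\eta_j}m\big).
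\]
The sums are asymptotic and the coefficients are universal.
\end{lem}

\begin{proof}
Apply the Weyl composition formula to $b$ and $\Gamma*m$. Since $\sD^\alpha b=O(\Delta^{|\alpha|})$, the expansion is asymptotic. Its remainders are estimated by the Calder\'on--Vaillancourt theorem, after rescaling. Every term of the commutator contains at least one Poisson bracket pairing.

Each term has the form $b'\,(\Gamma*m')$, where $b'$ and $m'$ are derivatives of $b$ and $m$. Expand $b'$ by Taylor's formula around the variable of integration. A polynomial times $\Gamma$ is a combination of derivatives of $\Gamma$. Integration by parts therefore gives the stated form.
\end{proof}

Call $m$ a \emph{weight} if $h^{N'}\le m\le h^{-N'}$ for some $N'$ and $|\sD^\alpha m|\le C_\alpha m$ for all $\alpha$. Products and powers of weights are weights. Put $b^\flat=|\sD b|+\Delta^2$. By Lemma \ref{lem:calc}, the anti-Wick symbol of $b^*m^\aw b$ is $m|b|^2+O\big(m\,b^\flat(|b|+b^\flat)\big)$. Hence
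\begin{equation}\label{eq:calc}
\|bu\|_m\lesssim\|u\|_{m(|b|+b^\flat)^2},\qquad \|u\|_{m|b|^2}\lesssim\|bu\|_m+\|u\|_{m(b^\flat)^2}.
\end{equation}
For small $h$ the constants depend on only a fixed finite number of the $C_\alpha$. Weights are bounded below by powers of $h$, so all $O(h^\infty)$ remainders are absorbed in the estimates below. We omit them.

\subsection{Factorization}

Let $\cP$ be the model operator of Section \ref{ss:model}, and assume \eqref{eq:K} and \eqref{eq:sub}. Put
\begin{gather*}
\tilde\ell=\ell+\ve^2\phi_1,\qquad \Omega=\vartheta+\hat y_1^2+2\ve^2-\ve^4,\\
L_1=\phi_1,\qquad L_2=\phi_2+i\beta\phi_1,\qquad L_j=\phi_j\quad(j\ge3).
\end{gather*}
Then $\Omega$ is a weight, and $|\nabla\Omega|\lesssim\sqrt\Omega\lesssim\min(1,\sqrt\Theta)$. There are $b,b',b_j\in S^0$ such that, as operators,
\begin{equation}\label{eq:fac}
\cP=-\big(\tilde\ell+2(1-\ve^2)\phi_1+hb'\big)(\tilde\ell+hb)+\phi_1\Omega\phi_1+\sum_{j\ge2}(L_j^*L_j+hb_jL_j)+h^2b_0 .
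\end{equation}
Indeed, the principal symbols agree by \eqref{eq:nf}. The term of order $h$ in $L_2^*L_2$ is $\{\phi_2,\beta\phi_1\}$, which equals $\beta e=P_{sub}$ on $\Sigma$. Since $\{\ell,\phi_1\}\in\cJ$, the remaining terms of order $h$ are combinations of $\ell,\phi_1,L_2,\dots,L_d$. They are absorbed by the choice of $b$, $b'$ and the $b_j$.

Let $\cP u=f$. Put $U_0=(\tilde\ell+hb)u$ and $U_j=L_ju$ for $j\ge1$. Then
\begin{equation}\label{eq:sys}
\begin{aligned}
\tilde\ell U_0&=-2(1-\ve^2)\phi_1U_0+\phi_1\Omega U_1+\sum_{j\ge2}L_j^*U_j+hR_0-f,\\
\tilde\ell U_j&=L_jU_0+hR_j\qquad(j\ge1),
\end{aligned}
\end{equation}
where
\[
R_0=-b'U_0+\sum_{j\ge2}b_jU_j+hb_0u,\qquad R_j=h^{-1}[\tilde\ell+hb,L_j]u-bU_j .
\]
For a weight $m$ define
\[
\cE_m=\|U_0\|_m^2+\|U_1\|_{m\Omega}^2+\sum_{j\ge2}\|U_j\|_m^2 .
\]

\begin{lem}\label{lem:coer}
For every weight $m$ and every $\chi\in\cI$,
\[
\ve\Delta\|u\|_m+\|\chi u\|_m\lesssim\cE_m^{1/2},\qquad \|U_1\|^2_{m\Theta}\lesssim\de^{-2}\cE_m .
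\]
\end{lem}

\begin{proof}
We can write $\chi=\sum_{j\ge1}\chi_jL_j$ with $|\chi_1|\lesssim|\hat y_1|+|\beta|\lesssim\sqrt\Omega$. So \eqref{eq:calc} gives
\[
\|\chi u\|_m+\ve\|\phi_1u\|_m\lesssim\cE_m^{1/2}+h\|u\|_m .
\]
Next we use the identity
\[
m^\aw[\phi_2,\phi_1]=\phi_2m^\aw\phi_1-\phi_1m^\aw\phi_2-[\phi_2,m^\aw]\phi_1+[\phi_1,m^\aw]\phi_2 .
\]
The last two commutators have symbols $O(\ve\Delta m)$ and $O(\Delta m)$, because $\phi_2$ depends only on $\eta_1$. Also $\{\phi_2,\phi_1\}\ge c-C|\phi|^2$ with $c>0$, where $\phi=(\phi_1,\dots,\phi_d)$. Therefore
\[
h\|u\|_m^2\lesssim\|\phi_1u\|_m\|\phi_2u\|_m+\Delta\|u\|_m\big(\ve\|\phi_1u\|_m+\|\phi_2u\|_m\big)+h\|u\|^2_{m|\phi|^2}.
\]
By \eqref{eq:calc}, $\|u\|_{m|\phi|^2}\lesssim\sum\|\phi_ju\|_m+\Delta\|u\|_m$. Multiply by $\ve$ and use $h\ve=(\ve\Delta)^2$ and $h=o(\ve\Delta)$. This proves the first inequality.

Now apply \eqref{eq:calc} to $\chi=\hat\eta_j$, $j<d$, and to $\chi=\hat y_1^2$. For these symbols $\chi^\flat\lesssim\ve\Delta+(\Delta/\ve)\hat y_1^2$. We obtain
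\[
\|u\|^2_{mQ^2}\lesssim\cE_m,\qquad Q=|\hat\eta'|+\hat y_1^2+\ve\Delta .
\]
The function $m_1=(|\hat\eta'|^2+\ve^2\Delta^2)^{1/2}$ is a weight, and $m_1(|\phi_1|+\Delta)^2\lesssim Q^2$. Hence $\|U_1\|^2_{mm_1}\lesssim\cE_m$. Since $\Theta\lesssim\de^{-2}\Omega+m_1$, the second inequality follows.
\end{proof}

\subsection{The estimate at a point of type 2}

\begin{prop}\label{pro:en}
There are $T_0,c_1,K_0,N_0>0$ with the following property. Let $K\ge K_0$, let $\psi_0(Z)\in S^0$ be real with $|\nabla\psi_0|\le c_1$, and put $w=h^{K(t+\psi_0)}$. Let $T\le T_0$, and let $\cP u=f$ with zero Cauchy data at $t=-T$. Then, for $|t|\le T$ and small $h$,
\begin{equation}\label{eq:en}
\|u(t)\|_w^2+\|hD_tu(t)\|_w^2\le h^{-N_0}\int_{-T}^t\|f\|_w^2\,dt' .
\end{equation}
\end{prop}

\begin{proof}
Take $\La$ from Proposition \ref{pro:w} and put $W=\exp(-\La)$. By \eqref{eq:w2}, $W$, $\mu$ and $\nu$ are weights. Define
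\[
E=\sum_{j\ne1}(W^\aw U_j,U_j)+(BU_1,U_1),\qquad B=\tfrac12(W^\aw\Omega+\Omega W^\aw).
\]
Since $\Omega^\flat=o(\Omega)$, the anti-Wick symbol of $B$ is $W\Omega(1+o(1))$. So $E$ is comparable to $\cE_W$.

Write $[\chi]=\frac ih[\chi,W^\aw]$ and $\dot A=\frac ih[\tilde\ell,A]$. For self-adjoint $A$,
\[
\frac d{dt}(Av,v)=(\dot Av,v)+\frac2h\Re\,i(A\tilde\ell v,v).
\]
We insert \eqref{eq:sys} and use
\[
B\phi_1-\Omega\phi_1W^\aw=\Omega[W^\aw,\phi_1]+\tfrac12[W^\aw,\Omega]\phi_1 .
\]
This gives $dE/dt=J_1+J_2+J_3+J_4-\frac2h\Re\,i(W^\aw f,U_0)$, where
\begin{align*}
J_1&=\sum_{j\ne1}(\dot W^\aw U_j,U_j)+\Re(\dot W^\aw\Omega U_1,U_1),\\
J_2&=2(1-\ve^2)([\phi_1]U_0,U_0),\\
J_3&=-2\sum_{j\ge2}\Re([L_j]U_0,U_j)-\Re\big((2\Omega[\phi_1]+[\Omega]\phi_1)U_0,U_1\big),\\
J_4&=\Re(W^\aw\dot\Omega U_1,U_1)+2\sum_{j\ne1}\Re\,i(W^\aw R_j,U_j)+2\Re\,i(BR_1,U_1).
\end{align*}
Here $\dot W^\aw=-(\mu W)^\aw+[g]+\ve^2[\phi_1]$.

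\emph{Symbols of the commutators.} We use Lemma \ref{lem:calc}, \eqref{eq:w2} and \eqref{eq:w3}. Each upper bound below also holds for the $\sD$-derivatives of the symbol concerned.

Let $\chi\in\cJ$. For $j\ge2$, the symbol $\dif_{y_j}\chi$ and its $\sD$-derivatives are $O(\sqrt\Theta)$. This compensates the factor $\Theta^{-1/2}$ in the bound for $\dif_{\eta''}\La$. The correction terms that contain $\dif_{\eta_1}W$ are $O(\Delta W(\nu+\sqrt{\mu\nu}))$. By \eqref{eq:w4}, the symbol of $[\chi]$ is therefore
\begin{equation}\label{eq:com}
-W\nu\,\dif_{y_1}\chi+O(\de W\sqrt{\mu\nu}).
\end{equation}
In the same way, the symbol of $[\Omega]$ is $O\big(W\sqrt\Omega\,(\nu+\de\sqrt{\mu\nu}\,(1+\Theta^{-1/2}))\big)$.

For $g$ we use \eqref{eq:nf2}. Together with their $\sD$-derivatives,
\[
\nabla g=O(\sqrt\Theta),\qquad \dif_{y_j}g=O(\Theta)\ \ (j\ge2),\qquad \dif_{y_1}g=O\big(|k|(|\hat y_1|+\Delta)+\Theta\big).
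\]
By Lemma \ref{lem:rate} and the definition of $\Theta$, we have $|k|(|\hat y_1|+\Delta)\lesssim\de\,\omega\sqrt\Theta$. So \eqref{eq:w1} and \eqref{eq:w4} show that $[g]$ has symbol $O(\de W\mu)$. The same holds for $\ve^2[\phi_1]$, by \eqref{eq:com}, since $\ve^2\le\Theta$.

\emph{The terms $J_1,J_2,J_3$.} It follows that
\[
J_1\le-(1-C\de)\,\cE_{W\mu}.
\]
We have $\dif_{y_1}\phi_1\ge c-C\sqrt\Theta$ with $c>0$. So \eqref{eq:com} and \eqref{eq:w4} give
\[
J_2\le-c\,\|U_0\|^2_{W\nu}+C\de\,\|U_0\|_{W\nu}\,\cE_{W\mu}^{1/2}.
\]
For $j\ge2$ we have $\dif_{y_1}L_j=O(\sqrt\Theta)$, so $[L_j]$ has symbol $O(\de W\sqrt{\mu\nu})$. Both $\sqrt\Omega$ and $|\phi_1|+\phi_1^\flat$ are $O(\min(1,\sqrt\Theta))$. Hence $2\Omega[\phi_1]+[\Omega]\phi_1$ has symbol $O(\de W\sqrt{\Omega\mu\nu})$. Thus
\[
|J_3|\le C\de\,\|U_0\|_{W\nu}\,\cE_{W\mu}^{1/2}.
\]

\emph{The term $J_4$.} The Weyl symbol of $\dot\Omega$ is $\dif_t\vartheta+\{g+\ve^2\phi_1,\Omega\}+O(h^2)$. By Lemma \ref{lem:rate},
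\[
|\dot\Omega|+\dot\Omega^\flat\lesssim\omega\sqrt\Theta=q\Theta\le\mu\Theta/N .
\]
By Lemma \ref{lem:coer}, the first term of $J_4$ is $O(\de^{-2}N^{-1}\cE_{W\mu})$.

Let $j\ge2$. The symbol $\{\ell,L_j\}$ belongs to $\cJ$, and
\[
\dif_{y_1}\{\ell,L_j\}\sieq\dif_t\dif_{y_1}L_j+\dif_{\eta_1}\dif_{y_1}g\,\dif_{y_1}L_j-k\,\dif_{\eta_1}L_j .
\]
On $\Sigma'$ the derivative $\dif_{y_1}L_j$ equals $i\beta e$ for $j=2$ and $0$ for $j\ge3$. So Lemma \ref{lem:rate} gives $\{\ell,L_j\}\in a_j(t,X)\phi_1+\cI$ with $|a_j|\lesssim\omega$. The term $\ve^2\phi_1$ of $\tilde\ell$ contributes $O(\ve^2)u$ to $R_j$, and $\ve^2=M\la\cdot\ve\Delta$. By Lemma \ref{lem:coer} and \eqref{eq:w1},
\[
\|R_j\|_{W/\mu}\lesssim\|U_1\|_{Wq^2\Theta/\mu}+M\la\,\cE_{W/\mu}^{1/2}\lesssim\de^{-1}N^{-1}\cE_{W\mu}^{1/2}.
\]
Since $\{\ell,\phi_1\}\in S^0\phi_1+\cI$, the same lemma gives
\[
\|R_0\|_{W/\mu}+\|R_1\|_{W\Omega/\mu}\lesssim\cE^{1/2}_{W/\mu}\le N^{-1}\cE^{1/2}_{W\mu}.
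\]
Altogether $|J_4|\le C\de^{-2}N^{-1}\cE_{W\mu}$.

\emph{Conclusion.} Fix $\de$ small, then $N$ large, then $M$ large. Put $K_0=NM$ and $T_0=r_0/4$. We obtain
\[
\frac{dE}{dt}\le-\tfrac12\cE_{W\mu}+\frac2h\|f\|_W\|U_0\|_W\le h^{-2}\|f\|_W^2 .
\]
By Lemma \ref{lem:coer}, $\|u\|_W^2+\|hD_tu\|_W^2\lesssim h^{-2}E$. Finally $h^{CN}w\le W\le w$. This proves \eqref{eq:en}, with $N_0$ independent of $K$.
\end{proof}

\subsection{The other points}

\begin{lem}\label{lem:other}
Let $\bar\xi'\ne0$, and suppose that $(0,\bar\xi')$ lies outside $\Sigma'$ or corresponds to a point of type 1. Then $h^2P$ has a model operator at this point for which Proposition \ref{pro:en} holds.
\end{lem}

\begin{proof}
At a point of type 1 we have $|\alpha|<1$. Put $\psi=\sum\alpha_j\varphi_j$ and $\phi=(1-\alpha\otimes\alpha)^{1/2}\varphi$. Then
\[
p=-(\xi_0+\psi)(\xi_0-\psi)+\sum_{j=1}^d\phi_j^2,\qquad \Tr=|\{\phi_1,\phi_2\}| .
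\]
Take coordinates at $t=0$ in which $\Sigma'=\{y_1=0,\eta'=0\}$. Transport them by the flow of $\tau=\xi_0-\psi$, and define $\cP$ as in Section \ref{ss:model}.

Let $\beta(t,X)=P_{sub}/\{\phi_2,\phi_1\}$ on $\Sigma$, so that $|\beta|\le1-\epsilon_0$. The symbols
\[
L_1=\sqrt{1-\beta^2}\,\phi_1,\qquad L_2=\phi_2+i\beta\phi_1,\qquad L_j=\phi_j\quad(j\ge3)
\]
generate $\cJ$, and $\dif_tL_j\in\cJ$. As in \eqref{eq:fac},
\[
\cP=-(\tau+2\psi+hb')\tau+\sum_{j\ge1}(L_j^*L_j+hb_jL_j)+h^2b_0 .
\]
Outside $\Sigma'$ the same formula holds with $\psi=0$ and the single elliptic symbol $L_1=\sqrt a$.

In both cases $U=(hD_tu,(L_ju)_j,hu)$ solves
\[
hD_tU=\mathcal AU+h\mathcal BU-(f,0,\dots,0),
\]
where $\mathcal A$ and $\mathcal B$ have entries in $S^0$ and $\mathcal A$ is Hermitian. By Lemma \ref{lem:calc},
\[
\frac d{dt}\|U\|_w^2\le\big(C-(1-Cc_1)K\la\big)\|U\|_w^2+h^{-2}\|f\|_w^2 .
\]
This gives \eqref{eq:en} when $c_1$ is small.
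\end{proof}

\section{Well-posedness}\label{sec:wp}

We prove Theorem \ref{thm:suf} by patching microlocal parametrices with finite propagation speed, as in \cite{KW,Nb}. Cut off the coefficients of $A_1$ and $A_2$ away from the origin.

Fix $\bar\xi'$ with $1/2\le|\bar\xi'|\le2$, and let $\cP$ and $V$ be associated with it. The equation $\cP u=f$ is an ordinary differential equation in $L^2(\R^n)$ with bounded coefficients. Let $\cP^{-1}$ be its forward solution operator on $[-T,T]$. By \eqref{eq:en} with $\psi_0=0$, the operators $\cP^{-1}$ and $hD_t\cP^{-1}$ are bounded by a power of $1/h$.

Choose $\rho_1>0$ such that $\cP=V^*h^2PV$ microlocally in $|Z|\le4\rho_1$. Take $\psi_0\le0$ with $|\nabla\psi_0|\le c_1$, equal to $0$ for $|Z|\le\rho_1$ and to $-c_1\rho_1/2$ for $|Z|\ge2\rho_1$. Let $f$ be bounded and microlocalized in $|Z|<\rho_1$, and let $u=\cP^{-1}f$. Then \eqref{eq:en} gives
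\[
\int_{|Z|\ge2\rho_1}\big(|\mathcal Tu|^2+|\mathcal T(hD_tu)|^2\big)\,dZ=O\big(h^{K(c_1\rho_1/2-2T)-N_0}\big)
\]
for every large $K$. If $T<c_1\rho_1/8$, this is $O(h^\infty)$.

Let $\zeta(x')$ and $\chi(\xi')$ be cutoffs supported near $0$ and $\bar\xi'$. Take their supports so small that, for $|t|\le T$, the support of $\zeta\chi$ corresponds to a subset of $|Z|<\rho_1$. Let $\tilde\chi(Z)$ equal $1$ for $|Z|\le3\rho_1$ and be supported in $|Z|<4\rho_1$. Put
\[
G_h=h^2\,V\tilde\chi\,\cP^{-1}V^*\chi(hD')\zeta .
\]
The commutator $[\cP,\tilde\chi]$ is of first order in $hD_t$ and is microlocalized in $|Z|\ge3\rho_1$. By the preceding estimate,
\[
PG_h=\chi(hD')\zeta+R_h ,
\]
where $R_h:L^2\to L^2_tH^m_{x'}$ has norm $O(h^\infty)$ for every $m$. Both $G_h$ and $R_h$ are causal, that is, they preserve vanishing in $t<s$.

Cover the annulus $1/2\le|\xi'|\le2$ by finitely many such patches, with a common $\zeta$ equal to $1$ near $0$. Choose the cutoffs $\chi_i$ so that
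\[
\sum_{j\ge j_0}\sum_i\chi_i(2^{-j}\xi')=1-\chi_0(\xi'),\qquad\chi_0\in C_0^\infty .
\]
Let $G$ be the sum of all the corresponding $G_h$, with $h=2^{-j}$, and of $-D_0^{-2}\chi_0(D')\zeta$. Here $D_0^{-2}$ integrates from $-T$. The polynomial bounds show that $G$ maps $L^2_tH^\infty$ to $H^1_tH^\infty$. We have $PG=\zeta+R$, where $R$ is causal and maps $L^2$ to $L^2_tH^\infty$.

For $j_0$ large, the sum of the $R_h$ has norm at most $1/4$ on $L^2$. The low frequency term contributes at most $C(j_0)T$ to the norm of $R$. So $\|R\|\le1/2$ for small $T$.

Let $\mathcal U=\{|x_0|<T,\ |x'|<C(T-x_0)\}$, where $C$ exceeds the propagation speed. Take $T$ so small that $\zeta=1$ on $\mathcal U$. For $f\in C_0^\infty(\mathcal U)$ put $f_1=(1+R)^{-1}f$. Then $f_1=f-Rf_1$ belongs to $L^2_tH^\infty$, and $u=Gf_1$ satisfies $Pu=f$ in $\mathcal U$. The equation shows that $u$ is smooth in $\mathcal U$, and $u$ vanishes in $x_0<s$ if $f$ does. Uniqueness follows from Holmgren's theorem. \qed

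\section{Ill-posedness}\label{sec:ill}

\subsection{An ordinary differential operator}

The existence of $z_0$ in the next lemma is due to Bernardi and Nishitani; see \cite{BN5} and \cite[Proposition 6.1]{Nb}. We include a different proof.

\begin{lem}\label{lem:ode}
The operator $L(z)=D_y^2+y^3-zy$ has a right inverse on $\mathcal S(\R)$ that is meromorphic in $z\in\C\setminus\R$. There is a non-real $z_0$ such that $L(z_0)$ and $L(\bar z_0)$ have non-zero kernels in $\mathcal S(\R)$.
\end{lem}

\begin{proof}
By complex conjugation it suffices to consider $\Im z>0$. By \cite[Chapter 2]{Si} there are solutions $v_\pm$ of $L(z)v=0$, entire in $z$, such that
\begin{align*}
v_+&\sim y^{-3/4}\exp\big(-\tfrac25y^{5/2}+zy^{1/2}\big)&&(y\to+\infty),\\
v_-&\sim|y|^{-3/4}\exp\big(-\tfrac{2i}5|y|^{5/2}+iz|y|^{1/2}\big)&&(y\to-\infty).
\end{align*}
At each end there is also a solution with the opposite exponent. For real $z$, the solution $v_+$ is real while $\Im(v_-'\bar v_-)=1$. So the Wronskian of $v_+$ and $v_-$ is not identically zero.

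For $\Im z>0$, the Green kernel built from $v_\pm$ is bounded away from its poles by $C\exp(-c|s(y)-s(y')|)$, where $s(y)={\rm sgn}(y)|y|^{1/2}$. It thus preserves rapid decrease. By the equation it preserves $\mathcal S$. This proves the first assertion.

Put $m_\pm=v_\pm'(0)/v_\pm(0)$ and $G=m_+/m_-$. We must find a point with $\Im z>0$ and $G(z)=1$. Integration by parts gives
\begin{equation}\label{eq:weyl}
\Im(v_\pm'\bar v_\pm)(0)=\Im z\int_{\pm y>0}|y||v_\pm|^2\,dy\qquad(\Im z>0),
\end{equation}
and for $v_+$ this holds for all $z$. Hence $\Im m_+$ has the sign of $\Im z$, while $\Im m_->0$ on the closed upper half plane. In particular $G$ omits $(-\infty,0]$ in $\Im z>0$.

Let $z=iR$ with $R\to\infty$, and rescale $y$ by $R^{-1/3}$. After normalizing the Cauchy data, $v_\pm$ converge to solutions of $v''=-iyv$. By \eqref{eq:weyl} and Fatou's lemma these are the decaying solutions, namely multiples of ${\rm Ai}(\pm\exp(\mp i\pi/6)y)$. It follows that $G(iR)\to\exp(2\pi i/3)$.

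The Neumann problem on $(0,\infty)$ has a real eigenvalue $z_1$, and $G(z_1)=0$. Take a maximal path $z(s)$ starting at $z_1$ with $G(z(s))=s$, $0\le s\le1$. For $s>0$ we have $\Im m_+=s\Im m_-$ on the path. So the path enters the upper half plane and cannot return to the real axis.

If the path does not reach $s=1$, it tends to infinity, and $G$ has a positive limit along it. Lindel\"of's theorem, applied to the bounded function $1/(1+\sqrt G)$, then shows that $G(iR)$ has the same limit. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}

Suppose that the Cauchy problem is well posed. Then \eqref{eq:IPH} holds. The closed graph theorem also gives $C$ and $m$ such that
\begin{equation}\label{eq:apriori}
\sup_{x_0\le s}|u|\le C\|Pu\|_{C^m(x_0\le s)}
\end{equation}
for all small $s$ and all smooth $u$ supported in a fixed small neighborhood of the origin \cite{IP,Ho}.

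Suppose that \eqref{eq:K} fails at $\bro$. Then $\Tr(\bro)=0$, and \eqref{eq:K2} fails in every neighborhood of the origin.

\emph{Choice of scales.} Consider the set of small $(t_0,X_0,r,\epsilon)$ such that $r>0$, $k_0=k(t_0,X_0)\ne0$ and
\[
|k(t,X_0)|\le C_1|k_0|,\qquad \theta(t,X_0)\le\epsilon^2r^2k_0^2\qquad\text{for }t_0\le t\le t_0+r .
\]
This set is subanalytic. For large $C_1$ its closure contains the origin. To see this, take intervals $I$ on which \eqref{eq:K2} fails by an ever larger factor. Let $t_0$ be a maximum point of $|k|$ on $I$, let $r=|I|$, and use Lemma \ref{lem:an}(ii).

By the curve selection lemma \cite{BM}, the set contains an analytic arc tending to the origin. We parametrize the arc by $\de^2$, where $\de$ is now a new parameter tending to $0$. Then $r,\epsilon=O(\de^2)$ and $r|k_0|\ge\de^{N_1}$ for some $N_1$. With $e_0=e(t_0,X_0)$, put
\[
R=\de r,\qquad \varrho=|k_0|R,\qquad l=-k_0R^2/e_0,\qquad h=|k_0|^3R^5/e_0^2 .
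\]
All these numbers lie, in absolute value, between two positive powers of $\de$.

Let $(y^0,\eta^0)$ be the point of $\Sigma'$ with $X=X_0$. Introduce new variables by
\begin{gather*}
t=t_0+R\tilde t,\qquad \tau=(h/R)\tilde\tau,\qquad y_1=l\tilde y_1,\qquad \eta_1=(h/l)\tilde\eta_1,\\
y_j=y_j^0+(|l|/\de)\tilde y_j,\qquad \eta_j=\eta_j^0+(\de h/|l|)\tilde\eta_j\qquad(j\ge2).
\end{gather*}
This change is realized by unitary operators in $y$, and it turns the $h$-quantization into the ordinary Weyl quantization. Note that
\[
|l|\approx\varrho R,\qquad h/|l|\approx\varrho^2R,\qquad h/R\approx\varrho^3R,\qquad h\approx\varrho^3R^2 .
\]

Write $O_*(A)$ for a function each of whose Taylor coefficients at $0$, in the new variables, is $O(A)$. Then $X-X_0$, $y_1$ and $\eta'$ are $O_*(\de\varrho)$. On $[t_0,t_0+r]\times\{X_0\}$ the functions $\sqrt\theta$, $\nabla_X\theta$ and $P_{sub}|_\Sigma$ are $O(\de\varrho)$, by Glaeser's inequality and \eqref{eq:IPH}. Lemma \ref{lem:an}(ii) therefore gives
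\[
k=k_0+O_*(\de|k_0|),\qquad \theta=O_*(\de^2\varrho^2),\qquad P_{sub}=O_*(\de\varrho).
\]
From \eqref{eq:nf2} we get
\begin{gather*}
\phi_1=e_0l\,(\tilde y_1+O_*(\de)),\qquad \phi_j=O_*(\de\varrho^2R)\quad(j\ge3),\\
\ell=(h/R)\tilde\tau+\tfrac12k_0l^2\tilde y_1^2+O_*(\de\varrho^3R).
\end{gather*}
Insert these in \eqref{eq:nf}, and drop the tildes. The full symbol of $(l/h)^2\cP$ becomes
\[
p_0+O_*(\de),\qquad p_0=\eta_1^2+y_1^3\pm2\tau y_1,
\]
where the sign is that of $k_0$.

All the scale factors are $O(\de)$. So, for any $J$, Taylor's formula of sufficiently high order writes this symbol as $p_0+\de p_1+p_2$ with the following properties. The symbol $p_1$ is a polynomial of fixed degree with bounded coefficients. The symbol $p_2$ is a polynomial in $\tau$ whose coefficients, with all their derivatives, are $O(\de^J(1+|t|+|Z|)^{J'})$ for some $J'$.

\emph{Approximate solutions.} The operator $p_0$ is $L(\mp2D_t)$. By Lemma \ref{lem:ode} it annihilates a function
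\[
u_0=\exp(i\zeta t)v(y),\qquad 0\ne v\in\mathcal S(\R^n),\qquad \gamma=-\Im\zeta>0 .
\]
It also has a right inverse $\mathcal G$ on the space $\exp(i\zeta t)\,\C[t]\otimes\mathcal S(\R^n)$, given by
\[
\mathcal G\big(t^j\exp(i\zeta t)f\big)=\operatorname*{Res}_{z=\zeta}\ \frac{j!\,\exp(izt)}{i^j(z-\zeta)^{j+1}}\,L(\mp2z)^{-1}f .
\]
The operator $p_1$ preserves this space. Put
\[
u_1=\sum_{j<J}(-\de\,\mathcal Gp_1)^ju_0 .
\]

Fix $K$ large, put $t_1=K\log(1/\de)$, and take $J>\gamma K+1$. For small $\de$ we have $\|u_1(t_1)\|\ge c\,\de^{-\gamma K}$ with $c>0$. On $0\le t\le t_1$, the function $(p_0+\de p_1+p_2)u_1$ is bounded in $\mathcal S$, together with its time derivatives. It remains so if $u_1$ is first multiplied by a cutoff that vanishes for $t\le0$ and equals $1$ for $t\ge1$.

Return to the original variables and apply $V(t)$. The resulting function is microlocalized near $\bro$, so a fixed cutoff in $x'$ produces only errors $O(h^\infty)$. We also cut off in time beyond $s=t_0+Rt_1$, which tends to $0$. We obtain functions $u$, supported near the origin, such that
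\[
\sup_{x_0\le s}|u|\ge c\,\de^{-\gamma K},\qquad \|Pu\|_{C^m(x_0\le s)}\le C_K\,\de^{-N_2},
\]
where $N_2$ does not depend on $K$. For $\gamma K>N_2$ this contradicts \eqref{eq:apriori}. \qed

\section{Examples}\label{sec:ex}

Let $n\ge2$, and let $\theta\ge0$ and $k$ be analytic functions of $x$ that do not depend on $x_1$. Consider
\[
p=-\xi_0^2-2x_1\xi_0\xi_n+\xi_1^2+\dots+\xi_{n-1}^2+(\theta+kx_1)x_1^2\xi_n^2 .
\]
Here $\Sigma=\{\xi_0=\dots=\xi_{n-1}=x_1=0\}$, and \eqref{eq:H1} and \eqref{eq:H2} hold. We have $H=\dif/\dif x_0$ and $\Tr=\sqrt\theta\,|\xi_n|$. Modulo $O(\theta)$, the invariant $\kappa$ is a non-zero constant times $k\xi_n^5$. So the Cauchy problem with $P_{sub}=0$ is well posed if and only if
\[
\int_I|k|\,dx_0\le C\max_I\sqrt\theta
\]
for all segments $I$ parallel to the $x_0$-axis near the origin.

\medskip
\noindent\emph{Well posed with a tangent bicharacteristic.} Take $k=1$ and $\theta=c\,x_0^2$ with $c>0$. The condition holds, in agreement with Corollary \ref{cor:gen}. For small $c$ there is nevertheless a bicharacteristic tangent to $\Sigma$, by \cite[Proposition 4.1]{BN}, at a point where $\Tr=0$.

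\medskip
\noindent\emph{Ill posed without a tangent bicharacteristic.} Take $n=2$, $k=x_2$ and $\theta=x_2^4$. The condition fails, so the Cauchy problem is ill posed for all analytic lower order terms.

Suppose that a bicharacteristic outside $\Sigma$ converged to a point of $\Sigma$. Since $\xi_0$ is constant along it, we would have $\xi_0=0$ and
\[
\xi_1^2=-(x_2^4+x_1x_2)x_1^2\xi_2^2 .
\]
Then $x_1\ne0$ on the curve, and $x_0$ is a parameter on it. The inequality $x_2^4\le|x_1x_2|$ forces $x_2\to0$. Since $dx_2/dx_0=O(|x_2|)$, we get $x_2\equiv0$, and hence $\xi_1\equiv0$. So $x_1$ is a non-zero constant, which is impossible.

\medskip
\noindent\emph{A transition set tangent to the flow.} Take $n\ge3$, $\theta=(x_2-x_0^2)^2$ and $k=x_0$. Then $k$ is a constant multiple of $\dif_{x_0}(x_2-x_0^2)$, so the condition holds and the problem is well posed. Here $H$ is tangent to the transition set at $x_0=0$, and $\kappa$ does not vanish identically on that set. With the same $\theta$ and $k=1$ the condition fails on the segments $|x_0|\le r$, $x_2=0$, and the problem is ill posed.

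\end{document}
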